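\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\def\e{\epsilon}
\def\cA{\mathcal{A}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\Re{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Three cubes suffice in the two-letter density polynomial Hales--Jewett problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-letter density polynomial Hales--Jewett conjecture predicts that every dense family of subsets of $[n]^d$ contains sets $A\subset B$ such that $B\setminus A$ is a cube $X^d$. We prove, for every degree $d$ and every density $\delta$, that this holds with a union of three cubes in place of one. Moreover, one such union is attained with probability at least $\delta^2-o(1)$, and for this conclusion the number three is optimal in every degree $d\ge2$. If the cubes are required to be disjoint, then $O_d(\log(2/\delta))$ of them suffice.
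\end{abstract}

\tableofcontents

\section{Introduction and main results}

We fix an integer $d\ge2$ and write $\Omega_n$ for the set of subsets of $[n]^d$. The \emph{density} of a family $\cA\subset\Omega_n$ is $|\cA|/|\Omega_n|$. A \emph{cube} is a set $X^d$ with $\emptyset\ne X\subset[n]$.

The Hales--Jewett theorem has a density version, due to Furstenberg and Katznelson \cite{FK}, and a polynomial version, due to Bergelson and Leibman \cite{BL}. Bergelson conjectured a common generalisation, which has become a central problem of Ramsey theory. For an alphabet of two letters it reads as follows.

\begin{conjecture}[\cite{Bergelson}]\label{conj}
Let $\delta>0$ and let $n$ be large in terms of $d,\delta$. Every family $\cA\subset\Omega_n$ with density at least $\delta$ contains sets $A\subset B$ such that $B\setminus A$ is a cube.
\end{conjecture}

The analogous statement for $d=1$ follows from Sperner's theorem. The case $d=2$ and its variants are discussed by Gowers \cite{Gowers}, by Alon \cite{Alon}, and by de Rancourt, Dodos and Tyros \cite{RDT}, who record it as open.

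Conjecture \ref{conj} is one reason to study the ranges of polynomials on restricted alphabets. If $L(A)=\sum_{x\in A}q(x)$ is a linear form with values in $\F_p$, then $X\mapsto L(X^d)$ is a polynomial of degree at most $d$ on $\{0,1\}^n$. The cubes that occur as differences in a level set of $L$ are zeros of this polynomial. For a bounded number of such polynomials there is now a good theory. Gowers and Karam \cite{GK} extended the equidistribution theorem of Green and Tao \cite{GT} to restricted alphabets, and Karam \cite{Karam} showed that the range of a polynomial on such an alphabet controls its lower-degree ranks. (For the full alphabet, see also Moshkovitz and Woodruff \cite{MW}.) A general dense family, however, need not be described by boundedly many forms. Our results concern arbitrary families, and we prove them by working with positive semidefinite kernels that behave like random polynomial phases.

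We measure the distance to Conjecture \ref{conj} by the number of cubes whose union is $B\setminus A$. Adding disjoint cubes one at a time to a random set and using the pigeonhole principle shows that about $1/\delta$ cubes suffice. We know of no published bound that is independent of $\delta$. We shall give a bound independent of both $\delta$ and $d$, together with the number of pairs that a random family would have.

\begin{definition}
Let $\cA\subset\Omega_n$, let $W\subset[n]^d$, and let $U\subset[n]$ be the smallest set with $W\subset U^d$. We write $\rho_\cA(W)$ for the probability that $A$ and $A\cup W$ both belong to $\cA$, where $A$ is a uniformly random subset of $[n]^d\setminus U^d$.
\end{definition}

Conjecture \ref{conj} asks for a cube $W$ with $\rho_\cA(W)>0$. Our main theorem is the following.

\begin{theorem}\label{three}
Let $\e>0$ and let $n$ be large in terms of $d,\e$. For every family $\cA\subset\Omega_n$ with density $\delta$ there are non-empty sets $X,Y,Z\subset[n]$ such that
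\[\rho_\cA(X^d\cup Y^d\cup Z^d)\ge\delta^2-\e.\]
In particular, if $\e<\delta^2$ then $\cA$ contains sets $A\subset B$ with $B\setminus A=X^d\cup Y^d\cup Z^d$.
\end{theorem}

The sets that we find intersect pairwise and satisfy $X\cap Y\cap Z=\emptyset$. They can be required to exceed any fixed size. Looking only at increasing $d$-tuples, we deduce that every dense family of $d$-uniform hypergraphs contains two distinct nested members whose difference is a union of three cliques.

We can also ask for the cubes to be disjoint. Here we improve the pigeonhole bound exponentially.

\begin{theorem}\label{disjoint}
Let $K\ge1$, let $\e>0$, and let $n$ be large in terms of $d,K,\e$. For every family $\cA\subset\Omega_n$ with density $\delta$ there are pairwise disjoint non-empty sets $X_1,\dots,X_K\subset[n]$ such that
\[\rho_\cA(X_1^d\cup\dots\cup X_K^d)\ge\delta^2-\delta\exp\bigl(-K/(2d)^{2d}\bigr)-\e.\]
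In particular, if $K\ge(2d)^{2d}\log(2/\delta)$ and $\e<\delta^2/2$, then $\cA$ contains sets $A\subset B$ such that $B\setminus A$ is a disjoint union of exactly $K$ cubes.
\end{theorem}

The number three in the inequality of Theorem \ref{three} cannot be lowered, and the middle term in Theorem \ref{disjoint} cannot be omitted.

\begin{proposition}\label{examples}
Let $\mathcal W$ be either
\begin{enumerate}
\item the collection of unions of one or two cubes, or
\item the collection of disjoint unions of exactly $K$ cubes, for a fixed $K\ge1$.
\end{enumerate}
Then there exist $c>0$ and, for all large $n$, families $\cA\subset\Omega_n$ with density $1/2+o(1)$ such that $\rho_\cA(W)\le 1/4-c$ for every $W\in\mathcal W$.
\end{proposition}

The closest earlier work is in ergodic theory. Bergelson, Furstenberg and McCutcheon \cite{BFM} proved recurrence with the bound $\delta^2-\e$ along IP-polynomials under a finite generation hypothesis, which is not available here. Zelada \cite{Zelada} showed that this bound can fail for general polynomial maps, and Proposition \ref{examples} is a form of that phenomenon.

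We do not prove Conjecture \ref{conj} itself. Proposition \ref{examples} shows that an argument giving the bound $\delta^2-\e$ must stop where Theorem \ref{three} does.

Let us describe the strategy. From a sequence of families we extract a kernel that records the correlations between finite patterns planted in a random set. The extreme kernels, which we call characters, are multiplicative, for the same reason as in the theorems of de Finetti and Thoma \cite{Thoma}. A character takes some value $\lambda$ on a cube. By inclusion--exclusion, a triangle of cubes is the sum of three cubes minus their three pairwise intersections, so one hopes that its value is $\lambda^3\overline\lambda^3\ge0$.

There are two obstacles. The intersections lie inside the cubes rather than in general position. Also, $\Omega_n$ carries no group action that adds a cube to an arbitrary set, so the six terms cannot be rearranged at will. We overcome both with a rule for attaching and detaching a cube that overlaps the rest of a pattern. For Theorem \ref{disjoint} we prove a dichotomy: either $\lambda=1$, or $|\lambda|$ is bounded away from $1$.

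Section \ref{reduction} contains the reduction to characters. Theorem \ref{three} is proved in Section \ref{sec:three}, Theorem \ref{disjoint} in Section \ref{sec:gap}, and Proposition \ref{examples} in Section \ref{sec:examples}.

\section{A reduction from dense families to characters}\label{reduction}

A \emph{face} is a non-empty subset of $\Q$ with at most $d$ elements, and a \emph{pattern} is a finite set of faces. For finite $U\subset\Q$, let $\Sigma(U)$ be the pattern of all faces contained in $U$, and put $\pi|_U=\pi\cap\Sigma(U)$. We write $U<U'$ if every element of $U$ is smaller than every element of $U'$.

Let $(\beta_u)_{u\in U}$ be non-empty finite subsets of $\Q$ with $\beta_u<\beta_{u'}$ whenever $u<u'$. The \emph{blow-up} of a pattern $\pi\subset\Sigma(U)$ is
\[\beta\pi=\Bigl\{T\in\Sigma\Bigl(\bigcup_u\beta_u\Bigr):\{u:T\cap\beta_u\ne\emptyset\}\in\pi\Bigr\}.\]
We refer to the passage from $\beta\pi$ back to $\pi$ as \emph{merging} the points of each $\beta_u$.

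\begin{definition}
A complex-valued function $\kappa$ on pairs of patterns is an \emph{admissible kernel} if it has the following properties.
\begin{enumerate}
\item[(K1)] It is positive semidefinite.
\item[(K2)] We have $\kappa(\beta\pi,\beta\pi')=\kappa(\pi,\pi')$ for all $\pi,\pi'\subset\Sigma(U)$ and all $(\beta_u)_{u\in U}$ as above.
\item[(K3)] If $\pi\triangle\pi'\subset\Sigma(U)$ then $\kappa(\pi,\pi')=\kappa(\pi|_U,\pi'|_U)$.
\end{enumerate}
\end{definition}

By (K3) we have $\kappa(\pi,\pi)=\kappa(\emptyset,\emptyset)$, and hence $|\kappa|\le\kappa(\emptyset,\emptyset)$. The admissible kernels with $\kappa(\emptyset,\emptyset)=1$ therefore form a convex set that is compact for pointwise convergence. We call its extreme points \emph{characters}.

Given disjoint non-empty sets $b_1,\dots,b_r\subset[n]$ and $\pi\subset\Sigma([r])$, let $W_b(\pi)$ be the set of $x\in(b_1\cup\dots\cup b_r)^d$ such that
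\[\{i:\text{some coordinate of $x$ lies in }b_i\}\in\pi.\]
The map $W_b$ respects unions, and sends $\Sigma(I)$ to the cube $(\bigcup_{i\in I}b_i)^d$.

\begin{proposition}\label{correspondence}
Let $\pi$ be a pattern whose faces have union $[r]$, and let $\gamma\ge0$. Assume that $\Re\chi(\pi,\emptyset)\ge-\gamma$ for every character $\chi$. Let $\e>0$ and let $n$ be sufficiently large. Then for every $\cA\subset\Omega_n$ with density $\delta$ there are disjoint non-empty $b_1,\dots,b_r\subset[n]$ with
\[\rho_\cA(W_b(\pi))\ge\delta^2-\gamma\delta-\e.\]
\end{proposition}

\begin{proof}
By the Krein--Milman theorem, every admissible kernel satisfies
\begin{equation}\label{KM}
\Re\kappa(\pi,\emptyset)\ge-\gamma\,\kappa(\emptyset,\emptyset).
\end{equation}
For a family $\cA$ with density $\delta$, put $f=1_\cA-\delta$. For $U\subset[n]$ and $W\subset U^d$, put $f_{U,W}(A)=f((A\setminus U^d)\cup W)$.

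We start with a random restriction, in the spirit of \cite{Polymath}. We claim that for all $m$ and $\eta>0$, if $n$ is large in terms of $d,m,\eta$, then some $V\subset[n]$ of size $m$ satisfies
\begin{equation}\label{local}
|\E f_{V,W}|\le\eta\quad\text{and}\quad
|\E f_{V,W}f_{V,W'}-\E f_{U,W\cap U^d}f_{U,W'\cap U^d}|\le\eta
\end{equation}
for all $U\subset V$ and all $W,W'\subset V^d$ with $W\triangle W'\subset U^d$.

Choose $V$ as the image of a random injection $[m]\to[n]$, and specify $U,W,W'$ by their preimages, for which there are boundedly many choices. Condition on the points of $U$. The function $G=f_{U,W\cap U^d}f_{U,W'\cap U^d}$ is then fixed, is bounded by $1$, and does not depend on $A\cap U^d$. Moreover $\E f_{V,W}f_{V,W'}$ is a value of the conditional expectation $\E(G\mid A\cap V^d)$.

Each non-constant term in the Fourier--Walsh expansion of $G$ involves a tuple with a coordinate outside $U$. That coordinate lies in $V$ with probability at most $m/(n-m)$. By Parseval's identity, the expected variance of $\E(G\mid A\cap V^d)$ is at most $m/(n-m)$. Each value of $A\cap V^d$ has probability $2^{-m^d}$, so Markov's inequality gives the second inequality of \eqref{local} with probability $1-o(1)$. The first follows in the same way from $G=f$ and $U=\emptyset$. This proves the claim.

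Now suppose that the proposition fails for infinitely many $n$, and let $t\ge r$. A \emph{block sequence} is a sequence $b_1<\dots<b_s$ of non-empty sets. A \emph{condensation} of it is a block sequence whose terms are unions of some of the $b_i$. The finite Milliken--Taylor theorem \cite{Milliken,Taylor} states that if $m$ is large in terms of $t$ and the number of colours, then every colouring of the block sequences in an ordered set of size $m$ admits a block sequence of length $t$ whose condensations of any given length all have the same colour.

We colour a block sequence $b$ of length $s\le t$ in $V$ by the numbers
\[\E f_{V,W_b(\sigma)}f_{V,W_b(\sigma')},\qquad\sigma,\sigma'\subset\Sigma([s]),\]
rounded down to multiples of $1/t$. The number of colours depends only on $d,t$, which determines $m$. Take a counterexample $\cA_t$, with density $\delta_t$ and with $n$ so large that some $V$ satisfies \eqref{local} with $\eta=1/t$. Let $b$ be the resulting sequence of length $t$, and define
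\[\kappa_t(\sigma,\sigma')=\E f_{V,W_b(\sigma)}f_{V,W_b(\sigma')},\qquad\sigma,\sigma'\subset\Sigma([t]).\]
This kernel is positive semidefinite, and by \eqref{local} it satisfies (K3) up to an error $2/t$. It satisfies (K2) within $[t]$ up to an error $1/t$, because the two sides of (K2) are computed on the condensations $(\bigcup_{i\in\beta_u}b_i)_{u\in U}$ and $(b_u)_{u\in U}$.

Along a subsequence, $\delta_t$ converges to some $\delta$ and $\kappa_t$ converges pointwise. By (K2) the limit extends from patterns on the positive integers to an admissible kernel $\kappa$. Taking $U=\emptyset$ in \eqref{local} gives $\kappa(\emptyset,\emptyset)=\delta(1-\delta)\le\delta$. Finally let $U=b_1\cup\dots\cup b_r$. Each $\E f_{U,W}$ is an average of numbers $\E f_{V,W'}$, so \eqref{local} gives
\[\rho_{\cA_t}(W_b(\pi))=\E(\delta_t+f_{U,W_b(\pi)})(\delta_t+f_{U,\emptyset})
=\delta_t^2+\kappa_t(\pi,\emptyset)+O(1/t).\]
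By \eqref{KM} the limit of the right-hand side is at least $\delta^2-\gamma\delta$, which contradicts the choice of $\cA_t$.
\end{proof}

By (K1), a character can be written as $\chi(\pi,\pi')=\ip{\xi_\pi}{\xi_{\pi'}}$ for unit vectors $\xi_\pi$ in a Hilbert space. Our inner products are linear in the first variable. We shall use two remarks repeatedly.

First, by (K2), these inner products do not change when a point is \emph{moved slightly}, that is, without meeting or crossing any other point involved. Second, suppose that for every $L$ there are $L$ pairwise orthogonal vectors of norm at most $1$ which all have inner product $z$ with some vector of norm at most $1$. Then $z=0$, by Bessel's inequality.

\begin{lemma}\label{product}
Let $\chi$ be a character. If $U<U'$ and $\pi\triangle\pi'\subset\Sigma(U)\cup\Sigma(U')$, then
\[\chi(\pi,\pi')=\chi(\pi|_U,\pi'|_U)\,\chi(\pi|_{U'},\pi'|_{U'}).\]
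\end{lemma}

\begin{proof}
By (K3) we may assume that $\pi,\pi'\subset\Sigma(U\cup U')$. Put $\alpha=\pi|_{U'}$ and $\alpha'=\pi'|_{U'}$. Let $\mu$ be the set of faces of $\pi$ that meet both $U$ and $U'$; the corresponding set for $\pi'$ is the same.

Suppose first that $\mu=\emptyset$. Define
\[\chi^{\alpha,\alpha'}(\sigma,\sigma')=\chi(\sigma\cup\tilde\alpha,\sigma'\cup\tilde\alpha'),\]
where $\tilde\alpha,\tilde\alpha'$ are obtained by translating $U'$ to the right of all the points of $\sigma$ and $\sigma'$. This is well defined by (K2), and it inherits (K2) and (K3). By (K3) we have $\chi^{\alpha,\alpha}=\chi^{\alpha',\alpha'}=\chi$. For $|z|=1$, the kernel
\[\kappa_z=2\chi+z\chi^{\alpha,\alpha'}+\overline z\chi^{\alpha',\alpha}\]
is, on any finite set of patterns, the Gram matrix of the vectors $z\xi_{\sigma\cup\tilde\alpha}+\xi_{\sigma\cup\tilde\alpha'}$. It is therefore admissible. Since $\kappa_z+\kappa_{-z}=4\chi$ and $\chi$ is extreme, $\kappa_z$ is a multiple of $\chi$. Taking $z=1$ and $z=i$ shows that $\chi^{\alpha,\alpha'}$ is a multiple of $\chi$. Evaluating at $(\emptyset,\emptyset)$ identifies the factor as $\chi(\alpha,\alpha')$, as required.

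In general, take $L$ translates $U'_1<\dots<U'_L$ of $U'$ to the right of $U$. Let $\alpha_l,\alpha'_l,\mu_l$ be the corresponding copies of $\alpha,\alpha',\mu$, with $U$ kept fixed. Put
\[\omega=\pi|_U\cup\bigcup_l(\mu_l\cup\alpha'_l),\qquad
\omega'=\pi'|_U\cup\bigcup_l(\mu_l\cup\alpha'_l),\]
and let $\omega_l$ be $\omega$ with $\alpha'_l$ replaced by $\alpha_l$. Write $z=\chi(\alpha,\alpha')$. By (K3) and the first case, $\chi(\omega_l,\omega)=z$ and $\chi(\omega_l,\omega_{l'})=|z|^2$ for $l\ne l'$. The vectors $\xi_{\omega_l}-z\xi_\omega$ are therefore pairwise orthogonal, with norm at most $1$. By (K2) and (K3), each has inner product
\[\chi(\pi,\pi')-z\chi(\pi|_U,\pi'|_U)\]
with $\xi_{\omega'}$. Since $L$ is arbitrary, this number is zero.
\end{proof}

We also need a standard fact about equiangular vectors.

\begin{lemma}\label{centre}
Let $s$ be a complex number.
\begin{enumerate}
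\item If there are arbitrarily long sequences of vectors $e_i$ of norm at most $1$ with $\ip{e_i}{e_j}=s$ for all $i<j$, then $s$ is real and $s\ge0$.
\item Let $J\subset\Q$ be infinite, and let $(e_w)_{w\in J}$ be vectors of norm at most $1$ with $\ip{e_w}{e_{w'}}=s$ for all $w<w'$. Then the averages of $e_w$ over finite sets $F\subset J$ converge in norm, as $|F|\to\infty$, to a vector $e$ with $\|e\|^2=s$.
\end{enumerate}
\end{lemma}

\begin{proof}
An average of $L$ of the vectors has squared norm $\Re s+O(1/L)$. Two such averages, with all indices of the first preceding those of the second, have inner product $s$. The Cauchy--Schwarz inequality gives $|s|\le\Re s$, which proves item 1. Since $s$ is real, the averages over any two sets of size at least $L$ have inner product $s+O(1/L)$, which proves item 2.
\end{proof}

We call $e$ the \emph{centre} of the family. If $\ip{e_w}{\zeta}$ takes the same value for infinitely many $w$, then that value is $\ip e\zeta$.

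\section{Deduction of the theorem on three cubes}\label{sec:three}

In this section and the next we fix a character $\chi$. By (K2), the number
\[\lambda=\chi(\Sigma(X),\emptyset)\]
is the same for all non-empty finite $X\subset\Q$. Put $v_X=\xi_{\Sigma(X)}-\lambda\xi_\emptyset$. Then
\[\ip{v_X}{v_Y}=\chi(\Sigma(X),\Sigma(Y))-|\lambda|^2.\]
This is invariant under merging, and by Lemma \ref{product} it vanishes when $X<Y$. We first show that it also vanishes for many overlapping pairs. The special role of the minimum and the maximum is familiar from Taylor's canonical partition theorem \cite{Taylor}.

\begin{lemma}\label{orthogonal}
If $|X|\ge2$ and neither $\min X$ nor $\max X$ belongs to $Y$, then $\ip{v_X}{v_Y}=0$.
\end{lemma}

\begin{proof}
Let $I$ be non-empty and finite. Merging the points of $I$ shows that
\[s=\ip{v_{I\cup\{y\}}}{v_{I\cup\{y'\}}},\qquad \max I<y<y',\]
does not depend on $I,y,y'$. Let $c_I$ be the centre of $(v_{I\cup\{y\}})_{y>\max I}$, so that $\|c_I\|^2=s$. If $\max I<w<y<y'$, then merging $w$ with $y$ gives
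\[\ip{v_{I\cup\{w,y\}}}{v_{I\cup\{y'\}}}=s.\]
Hence $\ip{c_{I\cup\{w\}}}{c_I}=s$, and so $c_{I\cup\{w\}}=c_I$. It follows that $c_I=c_{\{\min I\}}$.

If $x<y<x'<y'$ then $v_{\{x,y\}}$ and $v_{\{x',y'\}}$ are orthogonal. Averaging over $y$ and $y'$ shows that the vectors $c_{\{x\}}$, $x\in\Q$, are pairwise orthogonal. If $x\notin Y$, then $\ip{c_{\{x\}}}{v_Y}$ does not change when $x$ is moved slightly, so it is zero by Bessel's inequality.

Finally, $\ip{v_X}{v_Y}$ does not change when $\max X$ is moved slightly. It therefore equals $\ip{c_{X\setminus\{\max X\}}}{v_Y}=\ip{c_{\{\min X\}}}{v_Y}=0$.
\end{proof}

If $I$ is non-empty and finite and $x<\min I\le\max I<y$, we call
\[\Sigma(I\cup\{x,y\})\setminus\Sigma(I)\]
the \emph{collar} of $I$ with \emph{ends} $x,y$. The next lemma is the rule for attaching and detaching cubes. Note that the faces of $\omega$ are allowed to meet $I$.

\begin{lemma}\label{collar}
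Let $N$ be a collar of $I$. Let $\omega$ be a pattern that is disjoint from $\Sigma(I)$ and has no face containing an end of $N$. Then
\[\chi(\omega\cup\Sigma(I)\cup N,\emptyset)=\lambda\,\chi(\omega,\emptyset).\]
\end{lemma}

\begin{proof}
Moving the ends slightly, we obtain infinitely many sets $X_l=I\cup\{x_l,y_l\}$ with all the points $x_l,y_l$ distinct. No face of $\omega$ is contained in $X_l\cup X_{l'}$. By (K3), the vectors $\xi_{\omega\cup\Sigma(X_l)}-\lambda\xi_\omega$ therefore have the same Gram matrix as the vectors $v_{X_l}$, and so they are pairwise orthogonal by Lemma \ref{orthogonal}. The inner product of each with $\xi_\emptyset$ is the difference between the two sides of the identity. By Bessel's inequality it is zero.
\end{proof}

\begin{lemma}\label{positive}
If $N$ is a collar then $\chi(N,\emptyset)$ is real and nonnegative.
\end{lemma}

\begin{proof}
By merging, the value $s=\chi(N,\emptyset)$ is the same for all collars. Let $X_i$ be the set of integers in $[-i,i]$, and let $\pi_i=\Sigma(X_L)\setminus\Sigma(X_i)$ for $1\le i\le L$. For $i<j$, property (K3) and merging give
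\[\chi(\pi_i,\pi_j)=\chi(\Sigma(X_j)\setminus\Sigma(X_i),\emptyset)=s.\]
Since $L$ is arbitrary, Lemma \ref{centre} applies.
\end{proof}

We now use Lemma \ref{collar} to turn a triangle of cubes into three separate collars.

\begin{proof}[Proof of Theorem \ref{three}]
Fix rationals $a<b<c$, and abbreviate faces by writing $a$ for $\{a\}$, $ab$ for $\{a,b\}$, and so on. Choose collars $N_{ab},N_{bc},N_{ac},N_a,N_b,N_c$ of the sets indicated by their subscripts, with twelve distinct ends outside $\{a,b,c\}$. Choose the last three so that they lie in three disjoint intervals. The pattern
\[\Delta=\{a,b,c,ab,bc,ac\}\cup N_{ab}\cup N_{bc}\cup N_{ac}\]
is a union of three patterns of the form $\Sigma(X)$.

Write $[\sigma]=\chi(\sigma,\emptyset)$. Applying Lemma \ref{collar} with $I=ab$, $b$, $bc$ and $a$ in turn gives
\begin{align*}
[\Delta]&=\lambda\,[\{c,bc,ac\}\cup N_{bc}\cup N_{ac}]\\
&=[\{b,c,bc,ac\}\cup N_b\cup N_{bc}\cup N_{ac}]\\
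&=\lambda\,[\{ac\}\cup N_b\cup N_{ac}]\\
&=[\{a,ac\}\cup N_a\cup N_b\cup N_{ac}].
\end{align*}
Two more applications, with $I=c$ and $I=ac$, give
\[\lambda[\Delta]=[\{a,c,ac\}\cup N_a\cup N_b\cup N_c\cup N_{ac}]=\lambda\,[N_a\cup N_b\cup N_c].\]
If $\lambda=0$ then $[\Delta]=0$ by the first line. Otherwise, Lemmas \ref{product} and \ref{positive} give
\[[\Delta]=[N_a][N_b][N_c]\ge0.\]
Thus $\chi(\Delta,\emptyset)\ge0$ for every character. We relabel the nine points of $\Delta$ in order by $1,\dots,9$ and apply Proposition \ref{correspondence} with $\gamma=0$. The resulting set $W_b(\Delta)$ is a union of three cubes. Using a blow-up of $\Delta$ in its place makes the cubes as large as we wish.
\end{proof}

\section{A dichotomy on the value of a character at a cube}\label{sec:gap}

So far the bound $d$ on the size of a face has played no essential part. It does in the next statement.

\begin{proposition}\label{gap}
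Either $\lambda=1$ or $|\lambda|\le\exp(-(2d)^{-2d})$.
\end{proposition}

For $1\le i\le d$ and a set $S$ of size $i$, put
\[a_i=\chi(\Sigma(S),\Sigma(S)\setminus\{S\}),\]
so that $a_1=\lambda$. Call a pattern a \emph{complex} if it is closed under taking non-empty subsets. By (K3), we have $\chi(\pi\cup\{S\},\pi)=a_{|S|}$ whenever $S\notin\pi$ and both patterns are complexes.

Assume that $\lambda\ne1$, let $j$ be the largest index with $a_j\ne1$, and put $a=a_j$. Write $\pi^{(j)}$ for the set of faces of $\pi$ with size at most $j$. Removing the larger faces one at a time, in decreasing order of size, shows that
\begin{equation}\label{skeleton}
\xi_\pi=\xi_{\pi^{(j)}}\quad\text{for every complex }\pi.
\end{equation}
The following lemma is a Hilbert space form of the fact that a non-zero multilinear form is non-zero on a fixed proportion of its inputs.

\begin{lemma}\label{top}
The number $a$ is real and $0\le a\le1-4^{1-j}$.
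\end{lemma}

\begin{proof}
For finite families $F,F'$ of $j$-element subsets of $\Q$, the number
\[\chi(\Sigma(Z)^{(j)}\setminus F,\ \Sigma(Z)^{(j)}\setminus F')\]
is by (K3) the same for all finite $Z$ containing the members of $F$ and $F'$. It defines a positive semidefinite kernel, which we write as $\ip{\eta_F}{\eta_{F'}}$ for unit vectors $\eta_F$.

\medskip
\textbf{Step 1: faces that share $j-1$ points.} Let $|R|=j-1$, and let $J$ be an infinite subset of one of the intervals into which $R$ divides $\Q\setminus R$. Let $F$ be a family with no member contained in $R\cup J$. For finite $B\subset J$ put
\[\eta(B)=\eta_{F\cup\{R\cup\{w\}:\,w\in B\}}.\]
If $J_0\subset J$ is finite and contains $B$ and $B'$, then (K3) gives
\[\ip{\eta(B)}{\eta(B')}=\chi(\pi_B,\pi_{B'}),\qquad
\pi_B=\Sigma(R\cup J_0)^{(j)}\setminus\{R\cup\{w\}:w\in B\}.\]
Blow up the points of $J_0$ inside $J$, keeping the points of $R$ fixed. Then $\beta\pi_B$ is a complex. The only faces of size at most $j$ that it omits are the sets $R\cup\{w'\}$ with $w'\in\beta_w$ for some $w\in B$. By (K2) and \eqref{skeleton}, the inner products $\ip{\eta(B)}{\eta(B')}$ are therefore invariant under merging points of $J$. By (K3) they are also unchanged when $B\cap B'$ is removed from both sets.

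It follows that $\ip{\eta(B)}{\eta(B')}=a$ whenever $B\subsetneq B'$. Applying Lemma \ref{centre} to a chain shows that $a$ is real and $0\le a<1$.

Let $s$ be the common value of $\ip{\eta(\{w\})}{\eta(\{w'\})}$ for $w<w'$, which is real by the same lemma. For $h<w<w'$ in $J$ we have
\[\ip{\eta(\{h,w\})}{\eta(\{h,w'\})}=\ip{\eta(\{h,w\})}{\eta(\{w'\})}=s,\]
by removing $h$ and by merging $h$ with $w$, respectively. Suppose that $J$ has infinitely many elements above $h$. Then the two centres below have squared norm $s$ and inner product $s$, so
\begin{equation}\label{samecentre}
(\eta(\{h,w\}))_{w>h}\ \text{ and }\ (\eta(\{w\}))_{w>h}\ \text{ have the same centre.}
\end{equation}
Taking inner products with $\eta(\{h\})$ gives $s=a$.

\medskip
\textbf{Step 2: second differences.} Put $T=\{1,\dots,j\}$, and for $T\notin F$ put
\[D(F)=\eta_{F\cup\{T\}}-\eta_F,\qquad\text{so that}\qquad\|D(F)\|^2=2(1-a).\]
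For $0\le i\le j-1$, say that a $j$-element set has \emph{type $i$} if it is of the form $\{1,\dots,i\}\cup S^+$ with $\min S^+>j$. Let $M_i$ be the supremum of
\[\|D(F\cup\{S\})-D(F)\|\]
over all $S$ of type $i$ and all $F$ containing neither $S$ nor $T$.

Take $F=\emptyset$ and $S=\{1,\dots,j-1,j+1\}$. By Step 1 with $R=\{1,\dots,j-1\}$, the four vectors involved have all their mutual inner products equal to $a$. Hence
\begin{equation}\label{lower}
M_{j-1}^2\ge4(1-a).
\end{equation}
If $S$ has type $0$ then $T<S$. By Lemma \ref{product}, for every $F$ the Gram matrix of the four vectors is then the tensor square of $\left(\begin{smallmatrix}1&a\\a&1\end{smallmatrix}\right)$. Hence
\begin{equation}\label{upper}
M_0^2=4(1-a)^2.
\end{equation}

\medskip
\textbf{Step 3: we have $M_i\le2M_{i-1}$ for $1\le i\le j-1$.} Let $S=\{1,\dots,i\}\cup S^+$ and $F$ be as in the definition of $M_i$, and put $R=S\setminus\{i\}$. Choose a non-empty open interval $J'$ of rationals between $j$ and $\min S^+$ that meets no member of $F$. For $w\in J'$, the set $S_w=R\cup\{w\}$ has type $i-1$.

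Put $J=\{i\}\cup J'$. A member of $F\cup\{T\}$ contained in $R\cup J$ would avoid $J'$ and so would equal $S$, which is excluded. We may therefore apply \eqref{samecentre}, with $h=i$, both to $F$ and to $F\cup\{T\}$. Each of the two inner products
\[\ip{D(F\cup\{S,S_w\})}{D(F)}\quad\text{and}\quad\ip{D(F\cup\{S_w\})}{D(F)}\]
is independent of $w\in J'$, so \eqref{samecentre} shows that they are equal. Since all the vectors $D(\cdot)$ have the same norm,
\[\|D(F\cup\{S,S_w\})-D(F)\|=\|D(F\cup\{S_w\})-D(F)\|\le M_{i-1}.\]
By definition we also have $\|D(F\cup\{S,S_w\})-D(F\cup\{S\})\|\le M_{i-1}$. The triangle inequality completes the step.

\medskip
Combining Step 3 with \eqref{lower} and \eqref{upper} gives $1-a\le4^{j-1}(1-a)^2$. As $a<1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Assume that $\lambda\ne1$ and let $j$ be as above. The angle $\arccos|\ip uv|$ between unit vectors satisfies the triangle inequality. Put $\theta_i=\arccos|a_i|$ and $\theta=\theta_1$.

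Let $|S|=i$. We can reach $\Sigma(S)\setminus\{S\}$ from $\emptyset$ through complexes by adding one face at a time, while the angle between $\xi_\emptyset$ and $\xi_{\Sigma(S)}$ is $\theta$. Therefore
\[\theta_i\le\theta+\sum_{l=1}^{i-1}\binom il\theta_l.\]
Since $1+\sum_{l=1}^{i-1}\binom il(i-1)^l\le i^i$, induction gives $\theta_i\le i^i\theta$.

By Lemma \ref{top} we have $\theta_j^2/2\ge1-\cos\theta_j\ge4^{1-j}$. Hence
\[\theta^2/2\ge4^{1-j}j^{-2j}\ge(2d)^{-2d}.\]
The result follows from $\cos\theta\le\exp(-\theta^2/2)$, which holds for $0\le\theta\le\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disjoint}]
Let $\pi=\{\{1\},\dots,\{K\}\}$. Lemma \ref{product} gives $\chi(\pi,\emptyset)=\lambda^K$ for every character. By Proposition \ref{gap}, its real part is at least $-\exp(-K/(2d)^{2d})$. Since $W_b(\pi)=b_1^d\cup\dots\cup b_K^d$, Proposition \ref{correspondence} finishes the proof.
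\end{proof}

\section{Construction of the examples}\label{sec:examples}

The families in Proposition \ref{examples} are defined by thresholding a sum of many mod-$p$ phases, in the manner of Ruzsa's niveau sets \cite{Ruzsa}. On cubes, each phase restricts to a quadratic polynomial of rank two.

\begin{proof}[Proof of Proposition \ref{examples}]
Let $p$ be an odd prime, let $u\in\F_p$, and write $\omega=e^{2\pi i/p}$. The polynomial
\[\Gamma(s,t)=st+s-ut=(s-u)(t+1)+u\]
on $\F_p^2$ satisfies $\E\,\omega^{\Gamma(s,t)}=z$, where $z=\omega^u/p$. It takes each value with probability at most $(2p-1)/p^2\le5/9$.

Choose $s,t\in\F_p^n$ uniformly at random. Define $q:[n]^d\to\F_p$ by
\[q(i,\dots,i)=\Gamma(s_i,t_i),\qquad q(i,j,\dots,j)=s_it_j\quad(i\ne j),\]
and $q=0$ elsewhere. The form $L(A)=\sum_{x\in A}q(x)$ satisfies
\[L(X^d)=\Gamma\Bigl(\sum_{i\in X}s_i,\sum_{i\in X}t_i\Bigr).\]
For sets $X$ with linearly independent indicator vectors, the arguments of $\Gamma$ are independent and uniform.

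In case 1 take $p=3$, $u=1$ and $K=2$. Let $W=X^d\cup Y^d$, so that
\[L(W)=L(X^d)+L(Y^d)-L((X\cap Y)^d).\]
Then $\E\,\omega^{L(W)}$ equals $z$ if $X,Y$ are nested, $z^2$ if they are disjoint, and $z^2\overline z$ otherwise. The real parts are $-1/6$, $-1/18$ and $-1/54$.

In case 2 take $p\nmid K$ and choose $u$ with $uK=(p-1)/2$ in $\F_p$. Then $\E\,\omega^{L(W)}=z^K$ has negative real part. So in both cases there is $\tau>0$ such that $\Re\E\,\omega^{L(W)}\le-\tau$ for every $W\in\mathcal W$.

Call $W\in\mathcal W$ \emph{small} if all its cubes $X^d$ satisfy $|X|\le n^{1/4}$. Take $M=\lfloor\sqrt n\rfloor$ independent copies $L_1,\dots,L_M$ of $L$. With probability $1-o(1)$ they have the following two properties.
\begin{enumerate}
\item[(a)] Every small $W$ satisfies $M^{-1}\sum_r\Re\omega^{L_r(W)}\le-\tau/2$.
\item[(b)] Every non-trivial linear combination of the $L_r$ has non-zero coefficients at $n/3$ or more of the tuples $(i,\dots,i)$.
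\end{enumerate}
Both follow from Hoeffding's inequality. For (a) there are $\exp(O(n^{1/4}\log n))$ small sets, each failing with probability $\exp(-\Omega(M))$. For (b) there are fewer than $p^M$ combinations, and in each of them the $n$ coefficients are independent and non-zero with probability at least $4/9$.

Fix such forms, and let
\[\cA_0=\Bigl\{A\in\Omega_n:\sum_{r=1}^M\Re\omega^{L_r(A)}>0\Bigr\}.\]
Let $\cA$ consist of those members of $\cA_0$ that contain no cube $X^d$ with $|X|>n^{1/4}$. With $k=\lfloor n^{1/4}\rfloor+1$, the density that we have removed is at most $n^k2^{-k^2}=o(1)$. If $W$ is not small then $\rho_\cA(W)=0$.

Let $|U|\le Kn^{1/4}$, and let $A$ be a random subset of $[n]^d\setminus U^d$. By (b), each non-trivial Fourier coefficient of the distribution of $(L_1(A),\dots,L_M(A))$ has modulus at most $\cos(\pi/p)^{n/3-|U|}$. This vector is therefore within total variation distance $o(1)$ of a uniform element $x$ of $\F_p^M$, uniformly in $U$. Taking $U=\emptyset$ and using the central limit theorem shows that $\cA$ has density $1/2+o(1)$.

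For small $W$ we obtain
\[\rho_\cA(W)\le\mathbb P\Bigl(\sum_r\Re\omega^{x_r}>0,\ \sum_r\Re\omega^{x_r+L_r(W)}>0\Bigr)+o(1).\]
The pairs of summands are independent, bounded and centred. Each summand has variance $1/2$, and the $r$th pair has covariance $\frac12\Re\omega^{L_r(W)}$. By (a), any sequence of small sets $W$ with $n\to\infty$ has a subsequence along which the correlation of the two sums converges to some $\sigma\le-\tau/2$. Along it, Lindeberg's central limit theorem shows that the probability tends to
\[\frac14+\frac{\arcsin\sigma}{2\pi}\le\frac14-\frac\tau{4\pi}.\]
We may therefore take $c=\tau/20$.
\end{proof}

\section{Further questions}

The next step towards Conjecture \ref{conj} would be to remove one more cube. By Proposition \ref{examples}, this needs a source of positivity that gives less than $\delta^2$.

\begin{question}
For every $d$, does every dense family in $\Omega_n$ contain sets $A\subset B$ such that $B\setminus A$ is a union of two cubes?
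\end{question}

In the proof of Theorem \ref{three}, the overlaps supply the factors that balance $\lambda^3$. Disjoint cubes give only powers of $\lambda$, and this is the reason for the logarithm in Theorem \ref{disjoint}.

\begin{question}
Is there, for every $d$, an integer $K(d)$ such that every dense family in $\Omega_n$ contains sets $A\subset B$ with $B\setminus A$ a non-empty disjoint union of at most $K(d)$ cubes?
\end{question}

Finally, kernels record only pairs of sets, so our method says nothing about larger alphabets.

\begin{question}
Let $k\ge3$. Is there an integer $K(d,k)$ such that every dense subset of $[k]^{[n]^d}$ contains a combinatorial line whose wildcard set is a union of at most $K(d,k)$ cubes?
\end{question}

\end{document}
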